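\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[textheight=8.95in, textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}

\title{A Short Proof of Quasimodularity for Variations of MacMahon Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nazaroglu, Pandey, and Singh proved that the series
\[
\sum_{1\le n_1<\cdots<n_t}\ \prod_{j=1}^t\frac{q^{kn_j}}{(1+aq^{n_j}+q^{2n_j})^k},
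\qquad a\in\{2,1,0,-1\},
\]
are quasimodular forms of levels $2,3,4,6$, respectively. We derive their theorem, for all four values of $a$ at once, from the addition formula for the cotangent and the evaluation of one residue. We also show that the stated weights and levels cannot be lowered, and we prove a formula for the generating function of the case $k=1$ whose shape they had predicted from computations.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

MacMahon \cite{MacMahon} extended the generating function of the sum of divisors to the series
\[
\U_t(q):=\sum_{1\le n_1<\cdots<n_t}\ \prod_{j=1}^t\frac{q^{n_j}}{(1-q^{n_j})^2},
\]
which Andrews and Rose \cite{AR} later found to be quasimodular. Amdeberhan, Andrews, and Tauraso \cite{AAT} replaced $(1-q^n)^2$ by $1+aq^n+q^{2n}$ and obtained quasimodularity for $a\in\{0,\pm1,2\}$, leaving the level open when $a\in\{0,\pm1\}$. Nazaroglu, Pandey, and Singh \cite{NPS} found the level, and did so for the case $r=k$ of the larger family
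\[
\U_{t,k,r}(a;q):=\sum_{1\le n_1<\cdots<n_t}\ \prod_{j=1}^t\frac{q^{rn_j}}{(1+aq^{n_j}+q^{2n_j})^k},
\qquad
\U_{k,r}(a;q):=\U_{1,k,r}(a;q).
\]
Our purpose is to give a short proof of their result. Throughout, $q:=e^{2\pi i\tau}$ with $\im(\tau)>0$, and $a$, $N$, $\nu$ are taken from one column of the table
\[
\begin{array}{c|cccc}
a&2&1&0&-1\\ \hline
N&2&3&4&6\\
\nu&2&1&1&1
\end{array}
\qquad\text{so that}\qquad a=-2\cos\frac{2\pi}{N}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{NPS}}]\label{thm:main}
Let $t,k\in\N$.\footnote{As in \cite{NPS}, level $N$ refers to the group $\Gamma_0(N)$, and forms may have a character. A polynomial in $Y_1,\dots,Y_t$ is isobaric of degree $t$ if it is homogeneous of degree $t$ when $Y_s$ is given degree $s$.}
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] The series $\U_{k,k}(a;q)$ is a mixed weight quasimodular form of level $N$ and highest weight $\nu k$. If $k$ is odd, then $\U_{k,k}(0;q)$ is a mixed weight modular form.
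\item[\rm(2)] The series $\U_{t,k,k}(a;q)$ is an isobaric polynomial of degree $t$ in $\U_{k,k}(a;q),\dots,\U_{tk,tk}(a;q)$. It is a mixed weight quasimodular form of level $N$ and highest weight $\nu tk$.
\end{enumerate}
\end{theorem}

The difficulty lies in part (1). In \cite{NPS} it is proved one value of $a$ at a time, using binomial expansions for $a=0,2$, and using partial fractions, Eulerian polynomials, Stirling numbers, and Dirichlet characters for $a=\pm1$. Shintani \cite{Shintani} extended the second method to all cyclotomic denominators with the help of Gauss sums. Hong-Minh and Mozgovoy \cite{HM} recently gave a short algebraic treatment of level one, but at higher level they invoke Shintani's theorem.

We need none of these tools. Consider Eisenstein's function (see \cite[Chapter III]{Weil})
\begin{equation}\label{eq:Z}
Z(z;\tau):=\pi\cot\pi z+\pi\sum_{n\ge1}\bigl(\cot\pi(z+n\tau)+\cot\pi(z-n\tau)\bigr).
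\end{equation}
Its Taylor coefficients at $z=\frac1N$, defined by
\[
Z\left(\tfrac1N+w;\tau\right)=:\sum_{j\ge1}g_j(\tau)\,w^{j-1},
\]
are classical Eisenstein series of weight $j$ and level $N$. Our observation is that the $\U_{k,k}(a;q)$ appear when the same function is expanded in terms of
\[
X(w):=-2\cos\left(\tfrac{2\pi}{N}+2\pi w\right)-a
\]
instead of $w$. We have $X(w)=\kappa w^\nu+O(w^{\nu+1})$ with $\kappa\neq0$, which is the reason for the factor $\nu$ in the weights. Comparing the two expansions gives a closed formula.

\begin{theorem}\label{thm:formula}
For $k\in\N$, let $c_k(j)$ be the coefficient of $w^{-j}$ in the Laurent series of $X(w)^{-k}$. Then
\[
\U_{k,k}(a;q)=-\frac{1}{2(a+2)^k}+\frac{(-1)^{k-1}}{\nu}\sum_{j=1}^{\nu k}c_k(j)\,g_j(\tau).
\]
\end{theorem}

\begin{example}
For $a=1$ we have $X(w)=2\sqrt3\,\pi w-2\pi^2w^2+\cdots$, and so
\[
\U_{2,2}(1;q)=-\frac1{18}-\frac{g_1(\tau)}{6\sqrt3\,\pi}-\frac{g_2(\tau)}{12\pi^2}.
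\]
This is the formula in \cite[Example 1.2]{NPS}, up to the normalization of the Eisenstein series.
\end{example}

For $t\ge2$, the arguments in \cite{NPS,Shintani} bound the weight from above, but do not exclude cancellation between the monomials of the isobaric polynomial. The next result excludes it. Thus ``highest weight'' in Theorem~\ref{thm:main} holds in the strict sense, and the level is minimal as well.

\begin{theorem}\label{thm:sharp}
If $\U_{t,k,k}(a;q)$ is a sum of quasimodular forms of level $M$ and weights at most $W$, then $W\ge\nu tk$ and $N\mid M$.
\end{theorem}

The identity behind Theorem~\ref{thm:formula} also gives the following formula. Its shape was predicted from computations in \cite[Remark (3) after Corollary 1.3]{NPS}, and analogues for $a=\pm2$ are due to Bachmann \cite{Bachmann} and to Kang, Matsusaka, and Shin \cite{KMS}.

\begin{corollary}\label{cor:gen}
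Let $a\in\{0,\pm1\}$ and $f(Y):=\arccos\left(-\frac{a+Y}{2}\right)-\frac{2\pi}{N}$. As power series in $Y$,
\[
1+\sum_{t\ge1}\U_{t,1,1}(a;q)\,Y^t=\left(1+\frac{Y}{a+2}\right)^{-\frac12}
\exp\Biggl(\sum_{j\ge1}\frac{g_j(\tau)}{j}\left(\frac{f(Y)}{2\pi}\right)^{j}\Biggr).
\]
\end{corollary}

\begin{remarks}
(1) The trigonometric change of variable goes back to \cite{AR}. It is used in \cite{KMS} after taking a logarithm, and in \cite[Section 8]{AAT} to expand a Jacobi theta function at torsion points. The latter is the closest predecessor of our argument, since $Z$ is the logarithmic derivative of the odd theta function. Working with $Z$ removes the eta quotients and multiplier systems, so that the level can be read off, and the residue then treats all $k$ together.

(2) The isobaric decomposition, obtained in \cite{NPS} from quasi-shuffle algebras, is an instance of Newton's identities. This has been noted before; see \cite[Section 6]{AAT}, \cite[Section 4]{Shintani}, and \cite[Section 2]{HM}.
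\end{remarks}

Section~\ref{sec:prelim} recalls the modularity of the $g_j$. This is the counterpart of the facts on Eisenstein series quoted in \cite{NPS}, and we include its proof to keep the paper self-contained. Section~\ref{sec:main} proves Theorem~\ref{thm:formula} and deduces Theorem~\ref{thm:main}, apart from the lower bound on the weight. That bound is part of Theorem~\ref{thm:sharp}, which is proved in Section~\ref{sec:sharp}. Section~\ref{sec:gen} proves Corollary~\ref{cor:gen}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasimodular forms}
The series $G_2(\tau):=-\frac1{24}+\sum_{m,n\ge1}mq^{mn}$ satisfies
\begin{equation}\label{eq:G2}
G_2(\gamma\tau)=(c\tau+d)^2G_2(\tau)+\frac{ic(c\tau+d)}{4\pi}
\qquad\text{for }\gamma=\pmat{*&*\\c&d}\in\SL_2(\Z).
\end{equation}
A \emph{quasimodular form of weight $\ell$ and level $M$} is a finite sum $\sum_r f_rG_2^r$, where the $f_r$ are holomorphic modular forms of weight $\ell-2r$ on $\Gamma_0(M)$ with a common Dirichlet character. This is equivalent to the definition by a transformation law \cite[Proposition 1]{KZ}. A \emph{mixed weight} form is a finite sum of forms of possibly different weights.

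\subsection{Eisenstein series as Taylor coefficients}
The material here is classical; compare \cite[Chapter III]{Weil} and \cite[Chapter 4]{DS}. For $\im(z)>0$ we have
\begin{equation}\label{eq:cot}
\pi\cot\pi z=-\pi\cot(-\pi z)=-\pi i-2\pi i\sum_{m\ge1}e^{2\pi imz}.
\end{equation}
Hence the terms of \eqref{eq:Z} decay geometrically, and $Z$ is an odd meromorphic function of $z$ whose poles are simple, lie at $\Z\tau+\Z$, and have residue $1$. It has period $1$, and telescoping gives
\[
Z(z+\tau;\tau)=Z(z;\tau)-2\pi i.
\]

\begin{lemma}\label{lem:Z}
For $\gamma=\pmat{*&*\\c&d}\in\SL_2(\Z)$, we have $Z\left(\frac{z}{c\tau+d};\gamma\tau\right)=(c\tau+d)Z(z;\tau)+2\pi icz$.
\end{lemma}

\begin{proof}
Put $H(z):=Z\left(\frac{z}{c\tau+d};\gamma\tau\right)-(c\tau+d)Z(z;\tau)$. Since $(c\tau+d)(\Z\gamma\tau+\Z)=\Z\tau+\Z$, the poles cancel and $H'$ is doubly periodic. By Liouville's theorem, the odd function $H$ is a multiple of $z$. It increases by $2\pi ic(c\tau+d)$ under $z\mapsto z+c\tau+d$, so $H(z)=2\pi icz$.
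\end{proof}

\begin{lemma}\label{lem:g}
The functions $g_j$ for $j\neq2$, and $g_2-8\pi^2G_2$ for $j=2$, are modular forms of weight $j$ and level $N$.
\end{lemma}

\begin{proof}
For integers $(c,d)\not\equiv(0,0)\pmod N$, define holomorphic functions $g_j^{c,d}$ by
\begin{equation}\label{eq:gcd}
Z\left(\tfrac{c\tau+d}{N}+w;\tau\right)+\tfrac{2\pi ic}{N}=:\sum_{j\ge1}g_j^{c,d}(\tau)\,w^{j-1}.
\end{equation}
They depend only on $(c,d)$ modulo $N$. Taking $0\le c,d<N$, we see from \eqref{eq:cot} that the left side stays bounded as $\im(\tau)\to\infty$, uniformly for $|w|\le\frac1{2N}$. So each $g_j^{c,d}$ stays bounded too. Lemma~\ref{lem:Z} with $z=(c\tau+d)(\frac1N+w)$ gives
\begin{equation}\label{eq:trans}
g_j(\gamma\tau)=(c\tau+d)^jg_j^{c,d}(\tau)+\delta_{j,2}\,2\pi ic(c\tau+d)
\qquad\text{for }\gamma=\pmat{*&*\\c&d}\in\SL_2(\Z).
\end{equation}
By \eqref{eq:G2}, the last term cancels in $g_2-8\pi^2G_2$. Thus the functions in the lemma are holomorphic at every cusp. If $\gamma\in\Gamma_0(N)$, then $(c,d)\equiv(0,\pm1)\pmod N$ because $N\in\{2,3,4,6\}$. As $Z$ is odd, $g_j^{0,\pm1}=(\pm1)^jg_j$. So \eqref{eq:trans} is the required transformation law, with character $\chi^j$, where $\chi$ is the odd character modulo $N$ for $N>2$ and is trivial for $N=2$.
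\end{proof}

\section{Quasimodularity of $\U_{t,k,k}$}\label{sec:main}
Put $u_n:=(q^n+q^{-n}+a)^{-1}$. Then $u_0=\frac1{a+2}$ and $\U_{k,k}(a;q)=\sum_{n\ge1}u_n^k$.

\subsection{Proof of Theorem~\ref{thm:formula}}
Let $z=\frac1N+w$ and write $X=X(w)$. The identity $\cot(A+B)+\cot(A-B)=\frac{2\sin2A}{\cos2B-\cos2A}$ gives
\[
\pi\cot\pi(z+n\tau)+\pi\cot\pi(z-n\tau)=\frac{4\pi\sin2\pi z}{q^n+q^{-n}-2\cos2\pi z}
=\frac{X'}{u_n^{-1}+X}=\sum_{\ell\ge1}(-1)^{\ell-1}u_n^\ell\,X^{\ell-1}X'.
\]
Sum this over $n\ge0$, with the term $n=0$ halved. For fixed $\tau$ and small $w$ the double series converges absolutely, since $\sum_n|u_n|<\infty$ and $X(0)=0$. We obtain
\begin{equation}\label{eq:key}
\sum_{j\ge1}g_j(\tau)\,w^{j-1}
=\sum_{\ell\ge1}(-1)^{\ell-1}\left(\U_{\ell,\ell}(a;q)+\frac1{2(a+2)^\ell}\right)X^{\ell-1}X'.
\end{equation}
Now divide by $X^k$ and take the residue at $w=0$. The left side gives $\sum_{j=1}^{\nu k}c_k(j)g_j(\tau)$. On the right, $X^{\ell-k-1}X'$ is the derivative of a meromorphic function if $\ell\ne k$, and so has residue $0$, while $X'/X$ has residue $\nu$. This is the claimed formula. \qed

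\subsection{Proof of Theorem~\ref{thm:main}}
(1) The numbers $c_k(j)$ do not depend on $\tau$. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:g}, $\U_{k,k}(a;q)$ is therefore a sum of quasimodular forms of level $N$ and weights at most $\nu k$. If $a=0$, then $X(w)=2\sin2\pi w$ is odd. For odd $k$ this forces $c_k(2)=0$, so the only non-modular term $g_2$ is absent.

(2) Expanding the logarithm of the product below, we get
\begin{equation}\label{eq:newton}
1+\sum_{t\ge1}\U_{t,k,k}(a;q)\,Y^t=\prod_{n\ge1}\left(1+u_n^kY\right)
=\exp\Biggl(\sum_{s\ge1}\frac{(-1)^{s-1}}{s}\,\U_{sk,sk}(a;q)\,Y^s\Biggr).
\end{equation}
The coefficient of $Y^t$ on the right is an isobaric polynomial of degree $t$ in the $\U_{sk,sk}(a;q)$. By (1), it is a sum of quasimodular forms of level $N$ and weights at most $\nu tk$.

The upper bounds on the weight are attained by Theorem~\ref{thm:sharp}, whose proof below uses only what has been shown so far. \qed

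\section{Sharpness of the weight and level}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We examine one coefficient at the cusp $0$. If $h$ is a modular form of weight $\ell$ and level $M$, then $\tau^{-\ell}h(-1/\tau)$ has period $M$. Together with \eqref{eq:G2}, this shows that if $F$ is a sum of quasimodular forms of level $M$ and weights at most $W$, then $F(-1/\tau)$ is a polynomial in $\tau$ of degree at most $W$ with $M$-periodic coefficients. These coefficients do not depend on the choice of level or decomposition. Indeed, a vanishing polynomial in $\tau$ with $P$-periodic coefficients has all coefficients zero, as one sees by replacing $\tau$ with $\tau+nP$ for $n\in\Z$.

Let $L_{t,k}$ be the coefficient of $\tau^{\nu tk}$ obtained in this way from $F=\U_{t,k,k}(a;q)$. We claim that $L_{t,k}$ is a power series in $x:=e^{2\pi i\tau/N}$ with nonzero linear term. This suffices, since $L_{t,k}\neq0$ gives $W\ge\nu tk$, and invariance of the linear term under $\tau\mapsto\tau+M$ gives $N\mid M$.

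By \eqref{eq:cot}, the left side of \eqref{eq:gcd} for $(c,d)=(1,0)$ is a power series in $x$, namely
\[
-2\pi i\left(\beta+xe^{2\pi iw}-x^{N-1}e^{-2\pi iw}+O(x^2)\right),
\qquad\text{where }\beta:=\tfrac12-\tfrac1N.
\]
The term $x^{N-1}e^{-2\pi iw}$ affects the linear term only for $N=2$, in which case $\nu=2$ and $\beta=0$. Using Theorem~\ref{thm:formula}, the value $c_k(\nu k)=\kappa^{-k}$, and \eqref{eq:trans}, we find that
\[
L_{1,k}=\frac{(-1)^{k-1}}{\nu\kappa^k}\,g_{\nu k}^{1,0}
=\rho^k\left(\beta\delta_{k,1}+\frac{x}{(\nu k-1)!}+O(x^2)\right),
\qquad\text{where }\rho:=-\frac{(2\pi i)^\nu}{\kappa}\neq0.
\]
Taking top coefficients in \eqref{eq:newton} gives
\[
1+\sum_{t\ge1}L_{t,k}Y^t=\exp\Biggl(\sum_{s\ge1}\frac{(-1)^{s-1}}{s}L_{1,sk}Y^s\Biggr).
\]
If $k\ge2$ or $N=2$, then the exponent is $O(x)$, and the coefficient of $x$ in $L_{t,k}$ is $\frac{(-1)^{t-1}\rho^{tk}}{t\,(\nu tk-1)!}\neq0$. Otherwise the exponent is $\beta\rho Y+x(1-e^{-\rho Y})+O(x^2)$, and the coefficient of $x$ in $L_{t,1}$ is $\frac{\rho^t}{t!}\left(\beta^t-(\beta-1)^t\right)$. This is nonzero because $0<\beta<\frac12$.
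\end{proof}

\section{Proof of Corollary~\ref{cor:gen}}\label{sec:gen}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Integrating \eqref{eq:key} from $0$ to $w$ gives
\[
\sum_{j\ge1}\frac{g_j(\tau)}{j}\,w^j
=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}\,\U_{\ell,\ell}(a;q)\,X^\ell+\frac12\log\left(1+\frac{X}{a+2}\right).
\]
Near the origin, $X(w)=Y$ is equivalent to $2\pi w=f(Y)$. Exponentiate and apply \eqref{eq:newton} with $k=1$.
\end{proof}

\begin{remark}
By \eqref{eq:cot}, we have $Z(z;\tau)=\pi\cot\pi z+4\pi\sum_{m,n\ge1}\sin(2\pi mz)\,q^{mn}$ for $|\im(z)|<\im(\tau)$. Hence, up to its constant term,
\[
(-1)^{\lfloor\frac{j-1}{2}\rfloor}\frac{(j-1)!}{(2\pi)^j}\,g_j(\tau)
\qquad\text{equals}\qquad
\sum_{m,n\ge1}m^{j-1}q^{mn}\cdot
\begin{cases}
2\sin\frac{2\pi m}{N}&\text{if $j$ is odd},\\[2pt]
2\cos\frac{2\pi m}{N}&\text{if $j$ is even}.
\end{cases}
\]
Comparing values for $m$ modulo $N$ shows that the series $\mathbb G_j(a;\tau)$ of \cite{NPS} has the same nonconstant terms. The constant terms then agree too, as both series are quasimodular of weight $j\ge1$. So Corollary~\ref{cor:gen} is the formula predicted there, with the two unknown power series equal to $(1+\frac{Y}{a+2})^{-1/2}$ and $f(Y)$.
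\end{remark}

\end{document}
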